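\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\dist}{\operatorname{dist}}

\title{Solutions to the nonlinear Schr\"odinger equation\\
carrying momentum along a curve:\\ a short proof of existence}
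\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc Abstract.} Mahmoudi, Malchiodi and Montenegro constructed
solutions of $-\e^2\Delta\psi+V\psi=|\psi|^{p-1}\psi$ that concentrate on a
closed curve and have a rapidly rotating phase. We give a short,
self-contained proof of their theorem, in which Green's formula and an energy
inequality replace the Lyapunov--Schmidt reduction and the analysis of small
eigenvalues. We also obtain an explicit gap condition on $\e$. If the bound on
the momentum may depend only on the values of $V$ on the curve, one doubly
degenerate case is left out. We describe it explicitly and explain why the
original argument does not seem to reach it either.

\medskip
\centerline{\bf AMS subject classification: 35B25, 35B34, 35J61, 35Q55}

\section{Introduction}

This paper deals with complex-valued solutions of
\begin{equation}\label{eq:pe}
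 -\e^2\Delta_g\psi+V(x)\psi=|\psi|^{p-1}\psi\qquad\hbox{on }M .
\end{equation}
Here $(M,g)$ is a compact manifold of dimension $n\ge2$ or flat $\R^n$, the
potential $V$ is smooth and lies between two positive constants, and
$1<p<\frac{n+1}{n-3}$ (with no upper bound if $n\le3$). Such solutions are
standing waves, and $\e\to0$ is the semiclassical limit.

Ambrosetti, Malchiodi and Ni \cite{amn} conjectured that solutions concentrate
on non-degenerate critical submanifolds of a weighted volume. This was proved
for plane curves in \cite{dkw}, for curves in any dimension in
\cite{mmm1,mm2}, and in general in \cite{msy}. The obstacle is a resonance:
the linearized operator has rapidly oscillating eigenfunctions whose
eigenvalues cross zero as $\e$ decreases. These works treat it by an
infinite-dimensional reduction, which is still the method in use, see
\cite{dwy}.

The solutions of \cite{mmm1,mm2} also carry momentum. To describe them, set
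$$
 d=n-1,\qquad \sigma=\frac{d(p-1)}2-2,\qquad \theta=p+1-\frac{d(p-1)}2,\qquad
 q=\frac{\theta}{p-1}>0,
$$
and let $U$ be the positive radial ground state of $-\Delta U+U=U^p$ in $\R^d$.
Let $\g$ be a smooth simple closed curve of length $L$, with arc length $s$,
normal coordinates $y$ and curvature vector $\bH$. The expected profile is
\begin{equation}\label{eq:prof}
 \psi\simeq e^{-if(s)/\e}\,h(s)\,U\big(k(s)y/\e\big),
\end{equation}
\begin{equation}\label{eq:f}
 k^2=h^{p-1}=V+(f')^2,\qquad f'=\A h^\sigma,\qquad f(0)=0 .
\end{equation}
Here $\A$ is a small constant, and $h$ is the solution of \eqref{eq:f} close to
$V^{1/(p-1)}$. The curve has to be critical for $\int_\g h^\theta$ when the
total phase $\Theta=\int_\g f'$ is kept fixed, which means
\begin{equation}\label{eq:euler}
 \n^NV=\big(q^{-1}h^{p-1}-2\A^2h^{2\sigma}\big)\bH .
\end{equation}
It is non-degenerate if the second variation $\mathfrak J$ of this constrained
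problem, written out in \eqref{eq:J} below, is invertible on normal sections.

A non-degenerate curve with total phase $\Theta_0$ belongs to a smooth family
of solutions $(\g_\Theta,f_\Theta)$ of \eqref{eq:f}--\eqref{eq:euler}, indexed
by $\Theta$ near $\Theta_0$ (Lemma \ref{l:red}). We write $\psi^0_{\e,\Theta}$
for the profile \eqref{eq:prof} of $(\g_\Theta,f_\Theta)$, taken over one turn
in a fixed tubular neighbourhood and extended by zero. The resonant mode has
local frequency $k\,\alpha(f'/k)/\e$, where $\alpha$ is a smooth positive
function depending only on $n$ and $p$ (Lemma \ref{l:mode}). We put
$$
 R(\Theta)=\int_{\g_\Theta}k\,\alpha(f'/k),\qquad\qquad
 \nu(\Theta)=\frac{R(\Theta)}{\Theta}\quad(\Theta\ne0).
$$

\begin{thm}\label{t:main}
There is $\A_0>0$, depending only on $V|_\g$, $n$ and $p$, with the following
property. Let $0\le\A<\A_0$, let \eqref{eq:euler} hold and let $\mathfrak J$ be
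invertible. Then, unless
\begin{equation}\tag{D}\label{eq:D}
 \A>0,\qquad \nu(\Theta_0)\in\Z\qquad\hbox{and}\qquad\nu'(\Theta_0)=0,
\end{equation}
there are $\e_j\to0$ and solutions $\psi_j$ of \eqref{eq:pe} with $\e=\e_j$
such that $\|\psi_j-\psi^0_{\e_j,\Theta_0}\|_\infty\to0$. If \eqref{eq:D} holds
but $\nu$ is not constant near $\Theta_0$, the same is true with $\Theta_0$
replaced by a sequence $\Theta_j\to\Theta_0$.
\end{thm}

This follows from a more precise statement, which extends the gap condition of
\cite{dkw} to waves with momentum and has no exceptional case.

\begin{thm}\label{t:gap}
Let $0\le\A<\A_0$, let \eqref{eq:euler} hold and let $\mathfrak J$ be
invertible. Suppose that $\e_j\to0$, $\Theta_j\to\Theta_0$ and
\begin{equation}\label{eq:gap}
 \Theta_j/\e_j\in2\pi\Z,\qquad\qquad
 \liminf_{j}\ \dist\big(R(\Theta_j)/\e_j,\,2\pi\Z\big)>0 .
\end{equation}
Then for large $j$ problem \eqref{eq:pe} with $\e=\e_j$ has a solution $\psi_j$
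with $\|\psi_j-\psi^0_{\e_j,\Theta_j}\|_\infty\le C\e_j$.
\end{thm}

Theorem 1.1 of \cite{mm2} is stated without the exception \eqref{eq:D}. For
given $V$ and $\g$, at most one value of $\A$ is exceptional (Remark
\ref{r:D}). Lowering $\A_0$ below that value gives the statement of \cite{mm2}
with its order of quantifiers, but $\A_0$ may then depend on more than the
values of $V$ on $\g$. \emph{If $\A_0$ is required to depend on those values
only, our result falls short of the statement in \cite{mm2} in case
\eqref{eq:D}}, and we do not know whether the full conclusion always holds
there. The exception concerns a discrete set of values of $\A$. It does not
occur for $\A=0$, for geodesics, or for the curves obtained in \cite{mmm1} by
perturbing a non-degenerate weighted geodesic.

As far as we can see, the proof in \cite{mm2} does not cover \eqref{eq:D}
either. In Lemma 4.4 of that paper $\A$ moves with $\e$ while $\g$ stays fixed,
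although \eqref{eq:euler} in general ties $\g$ to $\A$. If the curve is allowed
to follow, then at winding number $m=\Theta/2\pi\e$ the resonant phase is
$R/\e=2\pi m\,\nu(\Theta)$. This need not move at all, see Remark \ref{r:ex}.

\medskip

The proof has two parts. First we build approximate solutions of any order
around an \emph{arbitrary} curve and phase. The first obstruction is the
gradient of the reduced energy, so its linearization is the second variation,
and the metric never has to be expanded.

We then bound the inverse of the linearized operator by $\e^{-3}$. Suppose that
$\phi$ is a normalized eigenfunction with a smaller eigenvalue. Its Wronskian
with a WKB solution is almost constant along $\g$, but after one turn it is
multiplied by a number which \eqref{eq:gap} keeps away from $1$. The Wronskian
is therefore $O(\e)$, and this controls the only direction in which the energy
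is negative. It follows that $\phi$, with its phase removed, is bounded in
$H^1$ along the curve. Its limit is a Jacobi field, contrary to
non-degeneracy. No approximate kernel, Fourier analysis, weighted H\"older
space or derivative of an eigenvalue is needed.

Several ingredients are borrowed. The reduced functional and the existence of
approximations of any order are due to \cite{mmm1}, and the resonant mode of
Lemma \ref{l:mode} to \cite[Proposition 2.5]{mm2}; we prove again what we use.
Compensating a polynomial loss in the inverse by a very accurate approximation
is the scheme of \cite{mamo,mm}, see also \cite{pps}. Reading the obstruction
off the energy is standard in perturbation theory \cite{abc}. The Wronskian is
the classical route to Bohr--Sommerfeld rules, see \cite{sz} for a general
form, and the decay estimate is Agmon's \cite{ag}. What we have not found
elsewhere is the combination of the Wronskian with the energy inequality in
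Section \ref{s:inv}.

Section \ref{s:lim} treats the limit problems and Section \ref{s:as} the
approximate solutions. Section \ref{s:inv} contains the linear estimate, and
Section \ref{s:pf} the proof of the theorems.

\begin{center}{\bf Notation and conventions}\end{center}

\noindent We identify $\C$ with $\R^2$ and write $v\cdot w=\Re(v\bar w)$ and
$\cN(v)=|v|^{p-1}v$. On $M$ we set
$$
 S_\e(\psi)=-\e^2\Delta_g\psi+V\psi-\cN(\psi),\qquad
 \langle\phi,\psi\rangle=\e^{-d}\int_M\phi\cdot\psi,\qquad
 \|\phi\|_\bullet=\|\phi\|+\|\phi\|_\infty,
$$
where $\|\phi\|^2=\langle\phi,\phi\rangle$. Integration by parts gives
\begin{equation}\label{eq:gauge}
 \langle S_\e(\psi),i\psi\rangle=0\qquad\hbox{for }\psi\in H^2\cap L^\infty .
\end{equation}
The product and norm of $L^2(\R^d)$ are $(\cdot,\cdot)$ and $|\cdot|_2$, and
$\langle z\rangle=1+|z|$. A parallel orthonormal frame identifies the fibres of
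the normal bundle $N\g$ with $\R^d$. After one turn the frame changes by an
orthogonal matrix, which preserves $U$ and $(\cdot,\cdot)$. Functions of
$(s,z)$ are functions on $N\g$ unless we say otherwise. Constants $C$ are
independent of $\e$ and of $\Theta$ near $\Theta_0$. The positive constants
$\mu_0$, $C_0$ and $\delta_0$ depend only on $n$ and $p$.

\section{Study of the limit problems}\label{s:lim}

\subsection{The model operator}

Let $\cL=-\Delta+1-\cN'(U)$ in $\R^d$. It acts on real and imaginary parts as
$\cL_r=-\Delta+1-pU^{p-1}$ and $\cL_i=-\Delta+1-U^{p-1}$. We use the following
classical facts \cite{gnn,kw,cgnt}. The function $U$ is comparable to
$\langle z\rangle^{-(d-1)/2}e^{-|z|}$, and each of its derivatives is $O(U)$.
The essential spectrum of $\cL$ is $[1,\infty)$, and its kernel is
$$
 \K={\rm span}_\R\{\pa_1U,\dots,\pa_dU,iU\}.
$$
There is exactly one negative eigenvalue $-\alpha_0^2$. It is simple, with a
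real radial normalized eigenfunction $Z_0$. Hence, if $v=v^0+v^\perp$ with
$v^0\in\K$ and $v^\perp\perp\K$, then for some $\delta_0\le1$
\begin{equation}\label{eq:coer}
 (\cL v,v)\ge\delta_0\big(|v^\perp|_2^2+|\n v^\perp|_2^2\big)-C_0\,(v,Z_0)^2 .
\end{equation}
The isometry $v^*(z)=\overline{v(-z)}$ commutes with $\cL$ and equals $-1$ on
$\K$. It equals $+1$ on $i\K$, so $i\K\perp\K$.

In the next lemma, and in Step 2 of Section \ref{s:inv}, we complexify
$\R^2$. Multiplication by $i$ is then written as the matrix
$\J(v_1,v_2)=(-v_2,v_1)$, and $i$ denotes the imaginary unit of $\C^2$. We
extend $(\cdot,\cdot)$ bilinearly and $*$ antilinearly, so that
$(v_1,v_2)^*(z)=(\bar v_1(-z),-\bar v_2(-z))$.

\begin{lem}\label{l:mode}
If $\mu_0$ is small, there is a smooth function $\alpha(\mu)>|\mu|$ on
$|\mu|\le\mu_0$, with $\alpha(0)=\alpha_0$, such that $0$ is a simple isolated
eigenvalue of the self-adjoint operator
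$$
 \cB_0=\cL+\alpha^2+2i\mu\alpha\J .
$$
The normalized eigenfunction $Z$ is radial, smooth in $\mu$, equal to $Z_0$ at
$\mu=0$, and $Z^*=Z$. If $\cB_0v$ is a Schwartz function and $v\in H^2$, then
$v$ is a Schwartz function.
\end{lem}

\begin{proof}
On pairs $(Z_1,iZ_2)$ the operator $\cL+it\J$ acts as
$\left(\begin{smallmatrix}\cL_r&t\\ t&\cL_i\end{smallmatrix}\right)$. For small
$t$ its lowest eigenvalue $\Lambda(t)$ is simple, isolated and smooth in $t$,
with $Z_1,Z_2$ real and radial. The implicit function theorem solves
$\alpha^2+\Lambda(2\mu\alpha)=0$ near $(\alpha,\mu)=(\alpha_0,0)$. The last
claim follows by bootstrap, because $\cN'(U)$ is a Schwartz function and the
symbol of $\cB_0+\cN'(U)$ is at least $|\xi|^2+1-\mu^2$.
\end{proof}

\subsection{The reduced functional}

Consider pairs $c=(\Phi,f)$, where $\Phi$ is a small smooth normal section and
$f$ is a smooth real function with $L$-periodic derivative. Put
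$\g_c=\exp_\g\Phi$ and
$$
 \ell=|\g_c'|,\qquad k^2=h^{p-1}=V(\g_c)+(f'/\ell)^2,\qquad
 \mu=\frac{f'}{k\ell},\qquad d\tau=k\ell\,ds,
$$
$$
 E(c)=\int_0^Lk^{2q}\ell\,ds,\qquad \Theta(c)=f(L)-f(0),\qquad
 R(c)=\int_0^L\alpha(\mu)\,d\tau .
$$
A \emph{variation} is a pair $X=(\cV,F)$ of a normal section and a periodic
function, so it preserves $\Theta$. All our pairs will be close to
$c_0=(0,f)$, with $f$ given by \eqref{eq:f}. We choose $\A_0$ so that
$|\mu|\le\mu_0/2$ for $c_0$. The proofs use the smallness of $\A$ only in this
way.

\begin{lem}\label{l:red}
Suppose that \eqref{eq:euler} holds and $\mathfrak J$ is invertible. Then $c_0$
belongs to a smooth, locally unique family $c_\Theta$ of critical points of
$E$, with $\Theta(c_\Theta)=\Theta$ and $f(0)=0$. The Hessian $E''(c_\Theta)$
is the bilinear form of an elliptic second order system on the circle, whose
kernel is spanned by $(0,1)$.
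\end{lem}

\begin{proof}
Since $k^{2q-2}=h^{-\sigma}$, the $f'$-derivative of $k^{2q}\ell$ is $2q\A$,
where now $\A:=h^{-\sigma}f'/\ell$. The second derivative is
$2qk^{2q-2}(1+2(q-1)\mu^2)/\ell$, which is positive for small $\mu_0$. The
Legendre transform in $f'$ gives
$$
 k^{2q}\ell-2q\A f'=\ell\,\se(V,\A),\qquad \se=h^\theta-2q\A^2h^\sigma,\qquad
 \se_V=qh^{-\sigma},\qquad \ell\,\se_\A=-2qf'.
$$
Thus $c$ is critical if and only if $\A$ is constant and $\g_c$ is critical for
$\int\se\,\ell\,ds$, that is $\se_V\n^NV=\se\,\bH$. These are \eqref{eq:f} and
\eqref{eq:euler}.

Now linearize these equations at $c_0$ along $(\cV,F)$. The variation $\dot\A$
is a constant, and $\int F'=0$ gives
$\dot\A=-\int b\,\bH\cdot\cV\big/\int\se_{\A\A}$, where
$b=\se\,\se_{V\A}/\se_V-\se_\A$. The other equation becomes
$\mathfrak J\cV=0$, where in Fermi coordinates
\begin{equation}\label{eq:J}
 \mathfrak J\cV=-(\se\cV')'+\Big(\se_V\,\pa_y^2V+\frac\se2\,\pa^2_yg_{11}\Big)\cV
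 +\Big(\frac{\se^2\se_{VV}}{\se_V^2}-3\se\Big)(\bH\cdot\cV)\bH+\dot\A\,b\,\bH .
\end{equation}
(This is formula (13) of \cite{mm2}, where $\dot\A$ appears as $\A_1'$, up to
the sign convention.) So an element of the kernel has $\cV=0$, hence
$\dot\A=0$ and $F'=0$. The leading coefficient of $E''(c_0)$ is diagonal. Its
entries are $\se=k^{2q}(1-2q\mu^2)>0$ and the second derivative computed
above. The implicit function theorem in $C^2$, modulo constant phases, and ODE
regularity complete the proof.
\end{proof}

\section{Approximate solutions}\label{s:as}

\subsection{Coordinates around a curve}

Given $c$, project the coordinate fields $\pa_{y_l}$ onto the normal space of
$\g_c$. Let $\iota_c:N\g\to N\g_c$ be the isometric factor in the polar
decomposition of this map. We use the chart
$(s,x)\mapsto\exp_{\g_c(s)}(\iota_cx/k)$, and set
$$
 z=x/\e,\qquad D=\e\pa_\tau,\qquad T_cv=e^{-if(s)/\e}\,h(s)\,v(s,z).
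$$
The function $T_cv$ is single-valued when $\Theta(c)\in2\pi\e\Z$, and we then
call $\e$ \emph{admissible}. On $x=0$ the metric is $k^{-2}(d\tau^2+dx^2)$ and
$V=k^2(1-\mu^2)$. Therefore
\begin{equation}\label{eq:P}
 S_\e(T_cv)=k^2\,T_c\big(P_\e v-\cN(v)\big),\qquad
 P_\e=-D^2+2i\mu D-\Delta_z+1+\mathcal P .
\end{equation}
Here $\mathcal P$ is a polynomial of degree two in $(D,\n_z)$. Its coefficients
are smooth functions of $\e z$, $\e$, $s$ and finitely many derivatives of $c$
at $s$, and they vanish at $(\e z,\e)=(0,0)$. Similarly,
\begin{equation}\label{eq:Om}
 \langle k^2T_cv,T_cw\rangle=\iint v\cdot w\;\Omega(s,\e z)\,d\tau\,dz,\qquad
 \Omega(s,0)=k^{2q-1},
\end{equation}
with $\Omega$ smooth and positive. We denote by $\langle v,w\rangle_c$ the
right-hand side at $\e=0$.

These formulas make sense for $\e<0$. Replacing $(\e,v)$ by $(-\e,v^*)$ turns
$T_cv$ into its complex conjugate, and $S_{-\e}=S_\e$. Hence
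\begin{equation}\label{eq:sym}
 P_{-\e}(v^*)=(P_\e v)^* .
\end{equation}

Next let $X=(\cV,F)$ be a variation. The coordinates of a fixed point of $M$ in
the chart of $c+tX$ move with a velocity $(\dot s,\dot x)$, which is smooth in
$(s,x)$. At $t=0$ the chain rule gives, with a smooth bounded function $b_X$,
\begin{equation}\label{eq:dt}
 \e\,\pa_t\,T_{c+tX}v=T_c\Big(\dot x\cdot\n_zv-i(F+f'\dot s)v
 +\e\,(\pa_tv+\dot s\,\pa_sv+b_Xv)\Big).
\end{equation}
Let $K_cX=\dot x\cdot\n U-i(F+f'\dot s)U$, with $\dot s,\dot x$ evaluated at
$x=0$. This depends linearly on $X(s)$, and
$K_{c_0}X=-k\,\cV\cdot\n U-iFU$. So for $c$ near $c_0$ the map $K_c$ is an
isomorphism onto $\K$ at each $s$, and $K_c(0,1)=-iU$.

\subsection{Expansion for an arbitrary curve and phase}

Let $\rho=(\log\e)^2$, so that $\e\rho^C\to0$ and $e^{-\rho/C}=O(\e^l)$ for all
$C$ and $l$. Let $\chi(z)=\chi_0(|z|/\rho)$, where $\chi_0$ is smooth, equal to
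$1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Inside $T_c$, the symbol $O(\e^l)$
denotes a function bounded by $C\e^le^{-|z|/2}$.

Let $\mathcal S$ be the class of smooth functions of $(s,z)$ each of whose
derivatives is bounded by $C\langle z\rangle^CU$ for some $C$. The inverse of
$\cL$ on $\K^\perp$ preserves $\mathcal S$. Indeed, for every $l\ge1$ both
$\cL_r$ and $\cL_i$ applied to $|z|^le^{-|z|}$ exceed $|z|^{l-1}e^{-|z|}$
outside a large ball. The maximum principle then bounds the solution, and
derivatives are bounded in the same way after differentiating the equation.

\begin{lem}\label{l:exp}
Fix an integer $I\ge3$. For each $c$ there are $u_1,\dots,u_I\in\mathcal S$ and
$\K$-valued functions $G_1(c),\dots,G_I(c)$, depending smoothly on finitely
many derivatives of $c$, such that
$$
 u=U+\sum_{l=1}^I\e^lu_l,\qquad \Psi[c]=T_c(\chi u),\qquad
 \mathcal G_\e(c)=\sum_{l=1}^I\e^lG_l(c)
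$$
satisfy
\begin{equation}\label{eq:err}
 S_\e(\Psi[c])=k^2T_c\big(\mathcal G_\e(c)+O(\e^{I+1})\big)\qquad
 \hbox{for }|z|\le2\rho .
\end{equation}
For $|z|<\rho$ the derivatives of the remainder in $s$, $z$ and $c$ obey the
same bound. Moreover $u_l^*=(-1)^lu_l$, $G_2=0$, and for some $C_U>0$
\begin{equation}\label{eq:G1}
 \langle G_1(c),K_cX\rangle_c=C_U\,E'(c)X\qquad\hbox{for every variation }X .
\end{equation}
\end{lem}

\begin{proof}
Write $\cN(u)=U^p\cN(u/U)$. The map $\cN$ is smooth near $1$, and $u/U\to1$
uniformly on $|z|\le2\rho$, so we may expand $P_\e u-\cN(u)$ in powers of $\e$.
The constant term vanishes. The coefficient of $\e^l$ is
$\cL u_l+\mathcal F_l$, where $\mathcal F_l\in\mathcal S$ depends only on $c$
and $u_1,\dots,u_{l-1}$. We set $G_l=\mathcal F_l^0$ and
$u_l=-\cL^{-1}\mathcal F_l^\perp$. Taylor's formula gives \eqref{eq:err}, since
the cutoff only produces errors smaller than any power of $\e$.

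By \eqref{eq:sym} and induction, $\mathcal F_l^*=(-1)^l\mathcal F_l$ and
$u_l^*=(-1)^lu_l$. As $*=-1$ on $\K$, we get $G_2=0$.

Finally, consider the energy
$$
 \mathcal E_\e(\psi)=\e^{-d}\int_M\Big(\frac{\e^2}2|\n\psi|^2+\frac V2|\psi|^2
 -\frac{|\psi|^{p+1}}{p+1}\Big).
$$
In the variables $(s,z)$ the integrand of $\mathcal E_\e(\Psi[c])$ contains no
negative power of $\e$. Hence $\mathcal E_\e(\Psi[c])=C_UE(c)+O(\e)$, with
$C_U=(\frac12-\frac1{p+1})\int U^{p+1}$, and this can be differentiated along
$c+tX$. By \eqref{eq:dt} and \eqref{eq:err} the derivative is also
$$
 \big\langle\e^{-1}S_\e(\Psi[c]),\ \e\,\pa_t\Psi[c+tX]\big\rangle
 =\langle G_1(c),K_cX\rangle_c+O(\e).
$$
Letting $\e\to0$ through admissible values gives \eqref{eq:G1}.
\end{proof}

\subsection{Choice of the curve and of the phase}

By \eqref{eq:G1} we have $G_1(c_\Theta)=0$. Differentiating \eqref{eq:G1} at
$c_\Theta$ gives
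\begin{equation}\label{eq:hess}
 \big\langle G_1'(c_\Theta)X,K_{c_\Theta}\tilde X\big\rangle_{c_\Theta}
 =C_U\,E''(c_\Theta)(X,\tilde X).
\end{equation}
By Lemma \ref{l:red} and the Fredholm alternative, the equation
$G_1'(c_\Theta)X=\Gamma$ therefore has a unique smooth solution with $F(0)=0$
whenever $\Gamma$ is smooth, $\K$-valued and
$\langle\Gamma,iU\rangle_{c_\Theta}=0$.

\begin{pro}\label{p:app}
There are variations $X_2,\dots,X_{I-1}$, smooth in $\Theta$, with the
following properties. Let $c=c_\Theta+\sum_l\e^lX_l$, $\Psi=\Psi[c]$ and
$L_\e=S_\e'(\Psi)$. Then, for small admissible $\e$,
\begin{equation}\label{eq:app}
 \|S_\e(\Psi)\|_\bullet\le C\e^{I+1},\qquad
 \|\Psi-\psi^0_{\e,\Theta}\|_\infty\le C\e .
\end{equation}
Moreover, for each smooth variation $X$ there is a function $Y_X$ with
$\|Y_X\|\le C$ and
\begin{equation}\label{eq:test}
 L_\e Y_X=k^2T_c\big(\e^2G_1'(c_\Theta)X+O(\e^3)\big)\qquad\hbox{for }|z|<\rho .
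\end{equation}
\end{pro}

\begin{proof}
We have $\mathcal G_\e(c_\Theta)=O(\e^3)$. Suppose that $c=c_\Theta+O(\e^2)$ is
a polynomial in $\e$ with $\mathcal G_\e(c)=\e^l\Gamma+O(\e^{l+1})$, where
$3\le l\le I$. By \eqref{eq:gauge} and \eqref{eq:err},
$\langle\Gamma,iU\rangle_{c_\Theta}=0$. We solve
$G_1'(c_\Theta)X_{l-1}=-\Gamma$ and add $\e^{l-1}X_{l-1}$ to $c$, which removes
the term $\e^l\Gamma$. In the end $\mathcal G_\e(c)=O(\e^{I+1})$, and this is
the first bound in \eqref{eq:app}. The second follows from \eqref{eq:dt},
because $c-c_\Theta=O(\e^2)$.

Now take $Y_X=\e\,\pa_t\Psi[c+tX]$ at $t=0$, so that
$L_\e Y_X=\e\,\pa_tS_\e(\Psi[c+tX])$. We apply \eqref{eq:dt} to \eqref{eq:err}.
Since $\mathcal G_\e(c)=O(\e^{I+1})$, all terms are $O(\e^3)$ except
$\e\,\pa_t\mathcal G_\e(c+tX)=\e^2G_1'(c_\Theta)X+O(\e^3)$.
\end{proof}

\section{Invertibility of $L_\e$}\label{s:inv}

From now on $(\e,\Theta)$ runs through a sequence satisfying \eqref{eq:gap},
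and $c$, $\Psi$, $L_\e$ are given by Proposition \ref{p:app}. The phase
invariance makes $i\Psi$ an approximate null vector of $L_\e$. We therefore add
to $L_\e$ the orthogonal projection $\Pi$ onto $\R\,i\Psi$.

\begin{pro}\label{p:inv}
If $\mu_0$ is small, then $\|(L_\e+\Pi)^{-1}\|\le\e^{-3}$ for all small $\e$ in
the sequence.
\end{pro}

\begin{proof}
The operator $L_\e+\Pi$ is self-adjoint on the real Hilbert space $L^2(M;\C)$,
and its spectrum below $\inf V$ is discrete. If the claim fails, then along a
subsequence
$$
 (L_\e+\Pi)\phi=\lambda\phi,\qquad\|\phi\|=1,\qquad|\lambda|\le\e^3 .
$$

\noindent{\bf Step 1: localization.} We pair this equation with $i\Psi$. Since
$L_\e(i\Psi)=iS_\e(\Psi)$ and $\|\Psi\|$ is comparable to $1$, we find
$\|\Pi\phi\|\le C\e^{I+1}$. Hence $\|L_\e\phi\|\le C\e^3$.

Let $\omega=\exp(\varsigma\min\{\dist(\cdot,\g_c),1\}/\e)$, where
$4\varsigma^2=\inf V$. Pairing the equation with $\omega^2\phi$ gives
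$$
 \|\e\n(\omega\phi)\|^2+\big\langle(V-\e^2|\n\omega|^2-\lambda-\cN'(\Psi))
 \,\omega\phi,\omega\phi\big\rangle=-\langle\omega\Pi\phi,\omega\phi\rangle .
$$
Here $\|\omega\Pi\phi\|\le C$, because $\omega\le e^{|z|/2}$ on the support of
$\Psi$. Also $|\cN'(\Psi)|\le\varsigma^2$ outside a region $|z|\le C$, and in
that region $\omega$ is bounded. So
$\|\omega\phi\|+\|\omega\,\e\n\phi\|\le C$. We replace $\phi$ by
$\chi(4z)\phi$, which changes $\phi$ and $L_\e\phi$ by less than any power of
$\e$. Now $\phi$ is smooth, supported in $|z|\le\rho/2$, and
\begin{equation}\label{eq:phi}
 \|\phi\|\to1,\qquad\|L_\e\phi\|\le C\e^3,\qquad\langle\phi,i\Psi\rangle\to0 .
\end{equation}

Write $\phi=T_c(\Omega^{-1/2}v)$ and $L_\e\phi=k^2T_c(\Omega^{-1/2}\bL_\e v)$.
For functions of $(s,z)$ let $\|\cdot\|$ be the norm of $L^2(d\tau\,dz)$. Then
$\|v\|$ is comparable to $1$ and $\|\bL_\e v\|\le C\e^3$. By \eqref{eq:Om},
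$\bL_\e$ is symmetric for $d\tau\,dz$. By \eqref{eq:P} and \eqref{eq:sym},
\begin{equation}\label{eq:bL}
 \bL_\e=-D^2+2\mu\J D+\cL+\e B_\e,\qquad\qquad \bL_{-\e}(w^*)=(\bL_\e w)^* .
\end{equation}
Here $B_\e$ has degree two in $(D,\n_z)$. On $|z|\le\rho$ its coefficients and
their derivatives in $(s,z,\e)$ are bounded by $C\langle z\rangle^C$. Whenever
we expand in $\e$ or change its sign, $c$ and $\rho$ are kept frozen. We split
$v=v^0+v^\perp$ at each $s$, and put
$$
 \beta(s)=(v,Z_0),\qquad\qquad
 \cM^2=\|Dv\|^2+\|v^\perp\|^2+\|\n_zv^\perp\|^2 .
$$

\noindent{\bf Step 2: the Wronskian controls $\beta$.} We claim that
\begin{equation}\label{eq:beta}
 \|\beta\|_{L^2(d\tau)}\le(C_0\mu_0+C\e)\,\cM+C\e .
\end{equation}
Let $r(s)=\int_0^s\alpha(\mu)\,d\tau$. Conjugation by $e^{ir/\e}$ replaces $D$
with $i\alpha+\e\pa_\tau$, so
$$
 e^{-ir/\e}\,\bL_\e\,e^{ir/\e}=\cB_0+\e\cB_1+\dots,
$$
where $\cB_1-(2\mu\J-2i\alpha)\pa_\tau$ differentiates only in $z$. The
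symmetry in \eqref{eq:bL} shows that $\cB_1$ anticommutes with $*$.

Given a function $a(s)$, we can solve $\cB_0\tilde Z=-\cB_1(aZ)$ with
$(\tilde Z,\bar Z)=0$ provided that
$$
 \big((2\mu\J-2i\alpha)Z,\bar Z\big)\,\pa_\tau a+(\cB_1Z,\bar Z)\,a=0 .
$$
Both coefficients are periodic. They are purely imaginary, because $*$ fixes
$Z$ and changes the sign of the two functions paired with $\bar Z$. The first
has modulus at least $2(\alpha-|\mu|)>0$. So the solution with $a(0)=1$ is
positive, and $a(s+L)=\kappa a(s)$ for some $\kappa>0$. On the universal cover
of $N\g$ we define
$$
 Y=e^{ir/\e}(aZ+\e\tilde Z).
$$
By Lemma \ref{l:mode}, $Z$ and $\tilde Z$ are Schwartz functions of $z$. Thus
$\bL_\e Y=O(\e^2)$ in $L^2(|z|\le\rho)$, uniformly for $0\le s\le L$. After one
turn $Y$ is multiplied by $\kappa e^{iR(c)/\e}$. Since
$R(c)=R(\Theta)+O(\e^2)$ and $\kappa>0$, condition \eqref{eq:gap} keeps this
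number away from $1$.

Write $\bL_\e=A_2D^2+A_1D+A_0$, where the $A_l$ act in $z$ and $A_2$ is a
scalar function. As $\bL_\e$ is symmetric, Green's formula at each $s$ reads
$$
 (\bL_\e v,Y)-(v,\bL_\e Y)=\e\,\pa_\tau W,\qquad
 W=(D(A_2v),Y)-(v,A_2DY+A_1Y).
$$
Consequently $\int_0^L|\pa_\tau W|\,d\tau\le
C\e^{-1}(\|\bL_\e v\|+\e^2\|v\|)\le C\e$. On the other hand
$W(L)=\kappa e^{iR(c)/\e}W(0)$. It follows that $|W|\le C\e$ on $[0,L]$.

By \eqref{eq:bL},
$$
 a^{-1}e^{-ir/\e}\,W=(v,\,i\alpha Z-2\mu\J Z)-(Dv,Z)+O(\e)\big(|v|_2+|Dv|_2\big).
$$
The function $i\alpha Z-2\mu\J Z$ equals $\cL Z/(i\alpha)$, so it is orthogonal
to $\K$, and in the first term we may replace $v$ by $v^\perp$. Moreover $v$ is
real, $|Z-Z_0|_2\le C_0\mu_0$ and $|\alpha-\alpha_0|\le C_0\mu_0$. Taking
imaginary parts we obtain
$$
 \alpha_0|\beta|\le C_0\mu_0\big(|v^\perp|_2+|Dv|_2\big)
 +C\e\big(1+|v|_2+|Dv|_2\big),
$$
and \eqref{eq:beta} follows.

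\medskip

\noindent{\bf Step 3: the energy controls $\cM$.} We claim that $\cM\le C\e$.
Writing the density $\e^2|\n\phi|^2+V|\phi|^2-\cN'(\Psi)\phi\cdot\phi$ in terms
of $v$, we have $\langle L_\e\phi,\phi\rangle=\iint Q_\e\,d\tau\,dz$. Here
$Q_\e$ is a quadratic form in $(v,\n_zv,Dv)$. The $\e$-derivatives of its
coefficients are bounded by $C\langle z\rangle^C$, and
$$
 Q_0=|Dv|^2+2\mu\,\J Dv\cdot v+|\n_zv|^2+|v|^2-\cN'(U)v\cdot v .
$$
Since $\J\K\perp\K$, we have
$(\J Dv,v)=(\J Dv,v^\perp)+(\J Dv^\perp,v^0)$. After an integration by parts in
$\tau$ in the last term, this gives
$|\iint2\mu\,\J Dv\cdot v|\le4\mu_0\cM^2+C\e\cM$. By \eqref{eq:coer},
$$
 \iint Q_0\ge(\delta_0-4\mu_0)\cM^2-C_0\|\beta\|^2-C\e\cM .
$$

To estimate $Q_\e-Q_0$ on $|z|\le\rho$, split its argument as
$$
 (v^0,\n_zv^0,0)+(v^\perp,\n_zv^\perp,Dv).
$$
The first summand decays exponentially in $z$, and the second has norm $\cM$.
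So the mixed terms contribute $O(\e\cM)$, and the terms quadratic in the second
summand contribute $O(\e\rho^C\cM^2)$. The remaining terms contribute only
$O(\e^2)$. Indeed, replacing $(\e,v)$ by $(-\e,v^*)$ conjugates $\phi$ and
$\Psi$, and so leaves the density on $M$ unchanged. Since $\xi^*=-\xi$ for
$\xi\in\K$, the integral $\int_{|z|\le\rho}Q_\e(\xi,\n\xi,0)\,dz$ is even in
$\e$. Altogether, by \eqref{eq:phi},
$$
 (\delta_0-4\mu_0-o(1))\,\cM^2\le C_0\|\beta\|^2+C\e\cM+C\e^2 .
$$
We insert \eqref{eq:beta}. If $\mu_0$ is small in terms of $\delta_0$ and
$C_0$, the claim follows.

\medskip

\noindent{\bf Step 4: passage to the limit.} By Step 3, $\|v^\perp\|\to0$ and
$\|\pa_\tau v^0\|\le C$. Since $\K$ has finite dimension, a subsequence of
$\Omega^{-1/2}v$ converges in $L^2$ to $K_{c_0}X_*$, for a nonzero variation
$X_*$ of class $H^1$. For every smooth $X$, formulas \eqref{eq:phi},
\eqref{eq:test} and \eqref{eq:hess} give
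$$
 0=\lim\e^{-2}\langle L_\e\phi,Y_X\rangle
 =\lim\e^{-2}\langle\phi,L_\e Y_X\rangle=C_U\,E''(c_0)(X,X_*).
$$
By Lemma \ref{l:red}, $X_*$ is a nonzero multiple of $(0,1)$, so $K_{c_0}X_*$
is a nonzero constant multiple of $iU$. Then $\langle\phi,i\Psi\rangle$ has a
nonzero limit, contradicting \eqref{eq:phi}.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:gap}}\label{s:pf}

\subsection{The contraction argument}

\begin{proof}[Proof of Theorem \ref{t:gap}]
Interior elliptic estimates on balls of radius $\e$ give
$\|\phi\|_\infty\le C(\e^{-1/2}\|\phi\|+\|L_\e\phi\|_\infty)$, and clearly
$\|\Pi\phi\|_\infty\le C\|\phi\|$. By Proposition \ref{p:inv}, the inverse of
$L_\e+\Pi$ therefore has norm at most $\e^{-4}$ on
$(L^2\cap L^\infty,\|\cdot\|_\bullet)$ for small $\e$.

The derivative $\cN'$ is H\"older continuous on bounded sets, with exponent
$\zeta=\min\{1,p-1\}$. Fix $I>4+4/\zeta$ and consider the map
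$$
 \phi\mapsto(L_\e+\Pi)^{-1}\big[\cN(\Psi+\phi)-\cN(\Psi)-\cN'(\Psi)\phi
 -S_\e(\Psi)\big].
$$
On the ball $\|\phi\|_\bullet\le\e^{I-4}$ its Lipschitz constant is at most
$C\e^{\zeta(I-4)-4}$, which tends to zero. By \eqref{eq:app} the image of $0$
has norm at most $C\e^{I-3}$. So the map has a unique fixed point $\phi$ in
this ball.

The function $\psi=\Psi+\phi\in H^2\cap L^\infty$ satisfies
$S_\e(\psi)=-\Pi\phi=t\,i\Psi$ for some $t\in\R$. By \eqref{eq:gauge} we have
$t\langle\Psi,\psi\rangle=0$, and so $t=0$. Thus $\psi$ solves \eqref{eq:pe},
classically by elliptic regularity, and \eqref{eq:app} gives its asymptotics.
\end{proof}

\subsection{Choice of the sequence $\e_j$}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $\A=0$, take $\Theta_j=0$ and $\e_j=R(0)/((2j+1)\pi)$ in Theorem
\ref{t:gap}. If $\A>0$, take $\e=\Theta/2\pi m$ with $m$ a large integer, so
that $R(\Theta)/\e=2\pi m\,\nu(\Theta)$.

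If $\nu(\Theta)\notin\Z$, there are arbitrarily large $m$ with
$\dist(m\nu(\Theta),\Z)\ge\frac14$: start from one with
$m\nu(\Theta)\notin\Z$ and double it repeatedly. So Theorem \ref{t:gap} applies
along any sequence $\Theta_j\to\Theta_0$ with $\nu(\Theta_j)\notin\Z$. This
settles the case $\nu(\Theta_0)\notin\Z$, where we take $\Theta_j=\Theta_0$,
and also the last assertion of the theorem.

It remains to consider $\nu(\Theta_0)\in\Z$ with $\nu'(\Theta_0)\ne0$. Fix a
small $t>0$ and let $\Theta=\Theta_0+t/m$. Then
$m\nu(\Theta)\to t\nu'(\Theta_0)\neq0$ modulo $\Z$, so \eqref{eq:gap} holds.
Since $|\Theta-\Theta_0|\le Ct\e$, formula \eqref{eq:dt}, read on the universal
cover, shows that the resulting solutions satisfy
$\|\psi-\psi^0_{\e,\Theta_0}\|_\infty\le Ct+o(1)$ as $m\to\infty$. We conclude
by taking a diagonal sequence with $t\to0$.
\end{proof}

For $\A=0$ the solutions are real. Indeed, every choice above is unique, and
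hence invariant under complex conjugation.

\begin{rem}\label{r:D}
On a fixed curve, $R$ and $\Theta$ are smooth functions of $\A$ determined by
$V|_\g$. At $\A=0$ we have $R>0$, $\Theta=0$ and $d\Theta/d\A>0$. After
decreasing $\A_0$ in terms of $V|_\g$, the ratio $R/\Theta$ has negative
derivative on $(0,\A_0)$. So it is an integer only for a sequence of values of
$\A$ tending to zero.

Equation \eqref{eq:euler} can be written as
$q\n^NV=(V+(1-2q)(f')^2)\bH$. If $(1-2q)\bH\equiv0$, as for a geodesic, then
$\g_\Theta=\g$ and $\nu'<0$, so \eqref{eq:D} never occurs. Otherwise
\eqref{eq:euler} holds for at most one $\A\in[0,\A_0)$.

Finally, if $\g$ is stationary and non-degenerate for $\A=0$, then
$R-\Theta R'>0$ for small $\Theta$. So \eqref{eq:D} does not occur on the
family issuing from $\g$, for small $\Theta$.
\end{rem}

\begin{rem}\label{r:ex}
The case \eqref{eq:D} does occur with $V|_\g\equiv1$ and $\A$ arbitrarily
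small. Let $\g$ be the unit circle in $\R^2$, so that $q>\frac12$. Let $f'=b$
be a small positive constant, and let $V=|x|^\eta$ near $\g$, with
$\eta=2b^2-(1+b^2)/q$. Then \eqref{eq:euler} holds.

The operator $\mathfrak J$ commutes with rotations and equals $-\pa_s^2$ when
$b=0$, so it is invertible on nonconstant Fourier modes for small $b$. On
concentric circles with fixed $\Theta$, the quantity $E^{1/q}$ is a positive
combination of $|x|^{\eta+1/q}$ and $|x|^{1/q-2}$. This is strictly convex in
$\log|x|$, so the constant mode is non-degenerate too.

The family $c_\Theta$ consists of dilates of $c_0$. Hence
$\nu\equiv\alpha(\mu)/\mu$, which is an integer for a sequence $b\to0$. At
fixed winding number, a change of $\e$ only dilates the problem near $\g$, so
it cannot move the resonant phase. This symmetric example is not a
counterexample to existence. It shows that case \eqref{eq:D} calls for an
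argument other than the choice of $\e$.
\end{rem}

\end{document}
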